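\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}
\title[Connected Sums with $\Ric_2>0$]{Connected Sums of Projective Planes with Positive Second Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Write $\mathcal{P}_k$ for the collection of closed simply connected manifolds that carry a metric with $\Ric_k>0$. This means that
\[
\sec(u,e_1)+\dots+\sec(u,e_k)>0
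\]
whenever $u,e_1,\dots,e_k$ are orthonormal. So $\mathcal{P}_1$ consists of the positively curved manifolds, and $\mathcal{P}_2$ is the next larger class. One would like to know which nonnegatively curved manifolds belong to it.

Apart from the classical positively curved spaces, the known members of $\mathcal{P}_2$ are mostly low dimensional products of spheres and their quotients (\cite{Mut}, \cite{Mou1}, \cite{DGM}, \cite{DDGR}). Several of these have recently been shown to lie in $\mathcal{P}_1$ (\cite{BH}, \cite{GFL}), as have the exotic $7$--spheres \cite{HLY}.

Here we consider the connected sums of two projective spaces, on which Cheeger constructed nonnegative curvature \cite{Che}. The closest earlier result is due to Reiser and Wraith \cite{RW}. It applies to any number of summands, and gives $\Ric_3>0$ on sums of $\mathbb{C}P^2$, $\Ric_5>0$ on sums of $\mathbb{H}P^2$, and $\Ric_9>0$ on sums of $\mathbb{O}P^2$. Their method requires each summand, with a ball removed, to have convex boundary, and for such metrics these values cannot be lowered. With two summands we reach $k=2$ in all three dimensions.

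\begin{theorem}\label{planes}
For $\mathbb{K}=\mathbb{C},\mathbb{H},\mathbb{O}$, both $\mathbb{K}P^2\#\mathbb{K}P^2$ and $\mathbb{K}P^2\#\overline{\mathbb{K}P^2}$ admit metrics with $\Ric_2>0$. On $\mathbb{C}P^2\#\mathbb{C}P^2$ the metric can be chosen invariant under an effective $T^2$--action.
\end{theorem}

The second statement bears on the study of $\Ric_2>0$ with maximal symmetry rank, carried out by Mouill\'e \cite{Mou2} and Kennard--Mouill\'e \cite{KM}. A closed simply connected positively curved $4$--manifold with a nontrivial Killing field is homeomorphic to $S^4$ or $\mathbb{C}P^2$ \cite{HK}. As far as we know, it was open whether these are also the only possibilities under $\Ric_2>0$ and $T^2$--symmetry. Theorem \ref{planes} shows that they are not. It also has the following consequence.

\begin{corollary}\label{four}
Every closed simply connected nonnegatively curved $4$--manifold with a nontrivial isometric circle action admits a metric with $\Ric_2>0$.
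\end{corollary}

Indeed, by \cite{GW} such a manifold is diffeomorphic to $S^4$, $\mathbb{C}P^2$, $S^2\times S^2$ or $\mathbb{C}P^2\#\pm\mathbb{C}P^2$, and $S^2\times S^2$ is covered by \cite{Mut}, \cite{Mou1}.

Our argument applies to all of Cheeger's examples.

\begin{theorem}\label{general}
Let $X_0$ and $X_1$ be projective spaces of real dimension $n$, other than projective lines, over division algebras of dimensions $d_0,d_1\in\{2,4,8\}$. Then $X_0\#X_1$ and $X_0\#\overline{X_1}$ admit metrics with $\Ric_k>0$ for
\[
k=n-d_0-d_1+2.
\]
These metrics are $C^\infty$--small deformations of nonnegatively curved ones, and the projective hyperplanes in the two summands are totally geodesic. No metric with the latter property has $\Ric_{k-1}>0$.
\end{theorem}

Cheeger's metrics are full of totally geodesic flats, and Strake \cite{Str} showed that a closed flat rules out a first order deformation to positive sectional curvature. Petersen and Wilhelm \cite{PW} proposed to turn the rigidity of flats to advantage. Along a flat one can change a single component of the curvature tensor in a controlled way. They scale the fibers of a Riemannian submersion to gain curvature on average, and then use partial conformal changes, whose effect is a Hessian, to distribute the gain pointwise. Our deformation has similar ingredients, with the guiding observation that
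\begin{quotation}
for $\Ric_k$ with $k\ge 2$, a single flat direction is harmless, and the flat directions of the two summands can be made to overlap very little.
\end{quotation}
First order conformal changes were used in a similar spirit by Bettiol \cite{Bet} to make averages of sectional curvatures positive.

The two summands of Cheeger's metric meet along a round cylinder. Each of them determines a Hopf fibration of the cross section, and the two fibrations can be rotated against each other at will. Having chosen a rotation, we make three changes:
\begin{itemize}
\item we scale the fibers of both Hopf fibrations,
\item we make a partial conformal change in the direction of the axis of the cylinder, and
\item we make a partial conformal change orthogonal to the axis, which moves some of the resulting curvature out of the cylinder and into the summands.
\end{itemize}

In Section 2 we build a version of Cheeger's metric whose zero planes are known exactly. The three changes are combined in Section 3. They succeed provided there is a function on the sphere whose Hessian has negative trace on each $k$--plane that is horizontal for both fibrations. For $\mathbb{C}P^2$ such a function can be written down.

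For $\mathbb{H}P^2$ and $\mathbb{O}P^2$ more is needed. In Section 4 we show that the function exists unless some submanifold is everywhere tangent to doubly horizontal $k$--planes. In Section 5 we rule out such submanifolds for a generic rotation. The theorems are then proven in Section 6.

Our metrics do not have positive sectional curvature, and the method does not reach three or more summands.

\section{The Zero Planes of Cheeger's Metrics}

Let $X$ be one of the projective spaces in Theorem \ref{general}. The complement $D$ of an open ball in $X$ is a disc bundle over a projective hyperplane $B$. Its boundary is the unit sphere $\Sph=S^{n-1}$, which projects to $B$ by the Hopf fibration. Let $V$ and $H$ be the vertical and horizontal distributions, and split the round metric as $g_{\Sph}=g_V+g_H$. We use two standard facts.
\begin{itemize}
\item The metric $a^2g_V+g_H$ is positively curved for $0<a\le 1$ (see \cite{VZ}).
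\item We can write $\Sph=G/L$ and $B=G/K$, where $G$ is $U(m)$, $Sp(m)$ or $Spin(9)$. A suitable biinvariant metric on $G$ induces $c^2g_V+g_H$ for some $c>0$, and this metric is positively curved \cite{Ber}. So linearly independent vectors in $\mathfrak{l}^\perp$ never commute.
\end{itemize}

\begin{proposition}\label{cap}
There are $T>0$ and a smooth function $a:[0,\infty)\to[0,1]$, equal to $1$ on $[T,\infty)$, so that
\[
dt^2+a(t)^2g_V+g_H
\]
extends smoothly over $B=\{t=0\}$ and has nonnegative curvature. Its zero planes are among the following.
\begin{itemize}
\item For $t=0$, the planes spanned by a vector tangent to $B$ and a vector normal to $B$.
\item For $0<t<T$, the planes $\spn\{\partial_t,v\}$ with $v\in H$.
\item For $t\ge T$, the planes containing $\partial_t$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $a_0=\frac12\min\{c,1\}$ and let $\Lambda$ be large. Define $a$ by
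\[
\int_0^{a(t)}e^{\Lambda s^2}\,ds=u(t).
\]
Here $u$ is smooth and odd near $0$, with $u'(0)=1$, $u''<0$ on $(0,T)$, and $u\equiv\int_0^1e^{\Lambda s^2}ds$ on $[T,\infty)$. On $(0,T)$ we then have
\begin{equation}\label{ode}
0<a'\le e^{-\Lambda a^2},\qquad -a''>2\Lambda a(a')^2 .
\end{equation}

First consider the region where $a\le a_0$, and define $\rho$ by $a^{-2}=c^{-2}+\rho^{-2}$. Then $\rho''$ has the sign of $a''+3a(a')^2/(c^2-a^2)$. So for large $\Lambda$ we have $\rho''<0$ for $t>0$, and also $\rho'''(0)<0$. Hence $dt^2+\rho^2g_{S^{d-1}}$ is a smooth positively curved metric on a disc $D^d$, where $K/L=S^{d-1}$. Our metric is the quotient metric on $G\times_KD^d$, so it is smooth and nonnegatively curved.

The horizontal lift of a zero plane is flat in $G\times D^d$. Its $G$--components commute and lie in $\mathfrak{l}^\perp$, so they are linearly dependent. Its $D^d$--components are linearly dependent as well. For $t>0$, the first condition says that the plane contains $\partial_t$, and the second then says that it is $\spn\{\partial_t,v\}$ with $v\in H$. For $t=0$ the two conditions give the planes in the statement.

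Now suppose $a\ge a_0$ and $t<T$. The level sets have intrinsic curvature at least $\kappa>0$, independent of $\Lambda$. Every plane is spanned by vectors $s\partial_t+w$ and $v$, where $v,w$ are tangent to the level set, $|v|=1$ and $w\perp v$. We have
\begin{align*}
R(\partial_t,v,v,\partial_t)&=-\frac{a''}{a}|v^V|^2,\\
R(w,v,v,w)&\ge\left(\kappa-(a'/a)^2\right)|w|^2,\\
|R(\partial_t,v,v,w)|&\le Ca'|v^V||w|,
\end{align*}
with $C$ independent of $\Lambda$. The second line is the Gauss equation. For the third, note that the second fundamental form is $(a'/a)p$, where $p=a^2g_V$. By the Codazzi equation, the left side is
\[
(a'/a)\,|(\nabla_wp)(v,v)-(\nabla_vp)(w,v)|.
\]
This is quadratic in $v$. It vanishes for $v\in H$, because $\nabla_vv$ is horizontal when $v$ is a horizontal field.

For large $\Lambda$, \eqref{ode} gives $(a'/a)^2\le\kappa/2$ and $-\kappa a''/(2a)>C^2(a')^2$. So the curvature of our plane is nonnegative, and it vanishes only if $w=0$ and $v^V=0$. Finally, for $t\ge T$ we have a round cylinder.
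\end{proof}

From now on $X_0$, $X_1$ and $k$ are as in Theorem \ref{general}. Note that $k\ge2$. Let $V_0,H_0$ be the distributions of the Hopf fibration of $X_0$. Given $\phi\in O(n)$, let $V_1,H_1$ be the images under $\phi$ of those of $X_1$.

Take $T$ large enough for both spaces, using the same $\Lambda$ and $u$, and fix $\ell>2T$. On $[0,\ell]\times\Sph$ we place the metric of Proposition \ref{cap} for $(V_0,H_0)$ near $t=0$, the round cylinder on $[T,\ell-T]$, and the reversed metric for $(V_1,H_1)$ near $t=\ell$. The result is a closed nonnegatively curved manifold
\[
(M_\phi,\ g=dt^2+g_t).
\]
The two components of $O(n)$ give $X_0\#X_1$ and $X_0\#\overline{X_1}$.

Call a pair $(u,P)$ a \emph{zero flag} if $u$ is a unit vector, $P\subset u^\perp$ is a $k$--plane, and $\sec(u,e)=0$ for all nonzero $e\in P$. Away from the hyperplanes every zero plane contains $\partial_t$. Two distinct planes through $u$ meet only in $\mathbb{R}u$, so we get the following.

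\begin{corollary}\label{flags}
If $(u,P)$ is a zero flag with $0<t<\ell$, then $u=\pm\partial_t$. Moreover, $P\subset H_0$ if $t<T$, and $P\subset H_1$ if $t>\ell-T$.
\end{corollary}

\section{Fiber Scaling and Partial Conformal Change}

We will only need first derivatives of curvature, and only on zero flags.

\begin{lemma}\label{first}
Let $g^s$ be a smooth family of metrics with $g^0=g$ and curvature tensors $R^s$. Suppose that for every zero flag $(u,P)$ and an orthonormal basis $e_1,\dots,e_k$ of $P$,
\[
\delta(u,P):=\frac{d}{ds}\Big|_{s=0}\sum_iR^s(u,e_i,e_i,u)>0 .
\]
Then $g^s$ has $\Ric_k>0$ for all small $s>0$.
\end{lemma}

\begin{proof}
Regard $\Ric_k$ of $g^s$ as a function on the compact manifold of pairs consisting of a tangent line and a $(k+1)$--plane that contains it. This function is smooth in $s$. At $s=0$ it is nonnegative and vanishes exactly at the zero flags. There the form $R^0(u,\cdot,\cdot,u)$ vanishes on the whole $(k+1)$--plane, so the variation of the orthonormal basis contributes nothing, and the $s$--derivative is $\delta(u,P)$. Compactness completes the proof.
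\end{proof}

Along the flat strips the derivative is very simple.

\begin{lemma}\label{variation}
Let $g^s=(1+sw)^2dt^2+g_t+sh_t$, where $w$ is a function and $h_t$ is a family of symmetric tensors on $\Sph$. If $v\in T\Sph$ satisfies $g_t'(v,\cdot)=0$, then
\[
\frac{d}{ds}\Big|_{s=0}R^s(\partial_t,v,v,\partial_t)=-\frac12h_t''(v,v)-\Hess^{g_t}w\,(v,v).
\]
\end{lemma}

\begin{proof}
For a metric $f^2dt^2+G_t$,
\[
R(\partial_t,v,v,\partial_t)=-\frac12G''(v,v)+\frac14|G'(v,\cdot)|_G^2+\frac{f'}{2f}G'(v,v)-f\Hess^Gf\,(v,v).
\]
In our situation the two middle terms are $O(s^2)$.
\end{proof}

Set
\[
N_x=H_0(x)\cap H_1(x),
\]
and call a subspace of $N_x$ \emph{doubly horizontal}. Scaling the fibers of the two fibrations has no effect on these directions, and this is where the Hessian term is needed.

\begin{theorem}\label{criterion}
Suppose that $\omega$ is a smooth function on the round sphere with
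\begin{equation}\label{hess}
\tr_P\Hess\omega<0\quad\text{for every doubly horizontal $k$--plane $P$}.
\end{equation}
Then $g$ can be deformed to have $\Ric_k>0$, keeping both hyperplanes totally geodesic. The deformation is invariant under every isometry of $\Sph$ that preserves $\omega$ and both fibrations.
\end{theorem}

\begin{proof}
For a $k$--plane $P$ tangent to $\Sph$, let $\theta(P)=\tr_P(g_{V_0}+g_{V_1})$. This is nonnegative, and it vanishes exactly when $P$ is doubly horizontal. By \eqref{hess} and compactness, there are $\eta,\mu>0$ with
\[
\theta(P)-\eta\tr_P\Hess\omega\ge\mu
\]
for all $P$. Since $\theta\ge0$, it follows that
\begin{equation}\label{mu}
\theta(P)-\chi\eta\tr_P\Hess\omega\ge\chi\mu\qquad\text{for all }\chi\in[0,1].
\end{equation}

Choose closed intervals $I$ and $J$ with $I\subset\operatorname{int}J$ and $J\subset(T,\ell-T)$. Then choose the following smooth functions of $t$.
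\begin{itemize}
\item A function $\chi$ with values in $[0,1]$, supported in $J$ and equal to $1$ on $I$.
\item A function $\beta$ with $k|\beta''|<2\mu$ everywhere and $\beta''<0$ outside of $I$. It is a smooth function of $t^2$ near $0$, and of $(\ell-t)^2$ near $\ell$. This is possible because $\beta''$ is allowed to be positive on $I$.
\item A function $F_0$ that vanishes on $[\ell-T,\ell]$, with $F_0''\le0$ on $[T,\ell]$ and $F_0''=-2$ on $J$. On $[0,T)$ we only require that $F_0=-\beta$ near $0$.
\item A function $F_1$ with the same properties after the two ends are exchanged.
\end{itemize}
Now set
\[
h_t=\beta\,g_{\Sph}+F_0\,g_{V_0}+F_1\,g_{V_1},\qquad w=\eta\,\chi(t)\,\omega,
\]
and define $g^s$ as in Lemma \ref{variation}. Near $t=0$ we have $w=0$ and $h_t=\beta g_{H_0}$, a smooth multiple of the pullback of the metric on the hyperplane. The same holds at the other end. So $g^s$ is a smooth metric on $M_\phi$ for small $s$. Since $\beta'(0)=\beta'(\ell)=0$, the hyperplanes stay totally geodesic. The invariance is clear, and it remains to check the hypothesis of Lemma \ref{first}.

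If $0<t<T$, then $P\subset H_0$ by Corollary \ref{flags}, while $F_1$ and $w$ vanish. Lemma \ref{variation} gives
\[
\delta(\partial_t,P)=-\frac k2\beta''>0 .
\]
Letting $t\to0$ in the same lemma, we see that every zero plane at $t=0$ has curvature derivative $-\frac12\beta''(0)>0$. So $\delta>0$ on the zero flags there too. The other end is symmetric.

On the cylinder, Lemma \ref{variation} gives
\[
\delta(\partial_t,P)=-\frac k2\beta''-\frac12F_0''\tr_Pg_{V_0}-\frac12F_1''\tr_Pg_{V_1}-\chi\eta\tr_P\Hess\omega .
\]
Outside of $J$ this is at least $-\frac k2\beta''>0$. On $J$ it is at least $\chi\mu-\frac k2\beta''$, by \eqref{mu}. This is positive on $I$ because $\chi=1$ there, and on $J\setminus I$ because $\beta''<0$ there.
\end{proof}

\begin{remark}
The integral of $\beta''$ over $[0,\ell]$ is zero. So the change by $\beta$ only redistributes curvature along the flats, like the orthogonal partial conformal change of \cite{PW}. The net gain comes from $F_0$, $F_1$ and $\omega$.
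\end{remark}

\section{The Hessian Principle}

The square of the distance to a submanifold has positive Hessian trace on every plane that is not tangent to the submanifold. This is the standard way to produce plurisubharmonic functions near the ``free'' submanifolds of Harvey and Lawson \cite{HL}. We apply it one stratum at a time. For the facts about semialgebraic sets used here and in the next section, see \cite{BCR}.

Call a nonempty smooth submanifold $S\subset\Sph$ a \emph{trap} if $T_xS$ contains a doubly horizontal $k$--plane for every $x\in S$.

\begin{proposition}\label{notrap}
If there are no traps, then there is a function $\omega$ satisfying \eqref{hess}.
\end{proposition}

\begin{proof}
Let $Y\subset\Sph$ be nonempty, compact and semialgebraic. It has a relatively open semialgebraic subset $Y^\circ$ that is a smooth manifold of dimension $\dim Y$, with $\dim(Y\setminus Y^\circ)<\dim Y$. The points $x\in Y^\circ$ at which $T_xY^\circ$ contains a doubly horizontal $k$--plane form a semialgebraic set. This set has no interior in $Y^\circ$, since there are no traps. Let $Y'$ be the closure of its union with $Y\setminus Y^\circ$. Then $\dim Y'<\dim Y$.

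Starting from $Y=\Sph$ and repeating this step, we reach the empty set. So it suffices to show that if \eqref{hess} can be achieved at the points of $Y'$, then it can be achieved at the points of $Y$.

Suppose $\omega$ satisfies \eqref{hess} along $Y'$. The doubly horizontal $k$--planes form a compact set, so \eqref{hess} holds on an open neighborhood $U$ of $Y'$. Let
\[
f=\psi\cdot\operatorname{dist}(\cdot,Y)^2 ,
\]
where $\psi\ge0$ is smooth and positive on the compact set $Y\setminus U$. We take the support of $\psi$ disjoint from $Y'$, and so close to $Y\setminus U$ that $f$ is smooth. Along $Y$ we have $\Hess f\ge0$. At points of $Y\setminus U$ no doubly horizontal $k$--plane is tangent to $Y$, so $\tr_P\Hess f>0$ for all such planes $P$. Therefore $\omega-Cf$ satisfies \eqref{hess} along $Y$ when $C$ is large.
\end{proof}

\section{General Position of Two Hopf Fibrations}

We say that a property holds for \emph{generic} $\phi$ if it holds outside of a semialgebraic subset of $O(n)$ of lower dimension. Both components of $O(n)$ contain generic elements. This section is devoted to proving the following.

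\begin{theorem}\label{generic}
For generic $\phi$ there are no traps.
\end{theorem}

We count dimensions as in Kleiman's theorem on general translates \cite{Kle}. Fix $x$ and $x'=\phi^{-1}x$. Then $\phi$ ranges over the isometries $T_{x'}\Sph\to T_x\Sph$, which form a copy of $O(n-1)$. Suppose a semialgebraic condition on $(x,\phi)$ has codimension at least $j$ in each of these copies. Then for generic $\phi$ it holds on a subset of $\Sph$ of dimension at most $n-1-j$, which is empty if this number is negative.

Set
\[
Z_x=V_0(x)\cap V_1(x),\qquad c(x)=\dim Z_x .
\]
Then $\dim N_x=k-1+c(x)$. In the Grassmannian of possible spaces $V_1(x)$, the condition $c(x)=c$ has codimension
\begin{equation}\label{schubert}
c\,(k-1+c).
\end{equation}

Suppose $S$ is a trap. After shrinking it, we may assume that $c\ge1$ is constant on $S$, and that there is a smooth field of $k$--planes $P\subset N\cap TS$. By \eqref{schubert}, for generic $\phi$,
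\[
k\le\dim S\le n-1-k=d_0+d_1-3 .
\]
This is impossible if $n>2(d_0+d_1)-5$. The remaining cases, up to order, are
\[
(d_0,d_1,n)=(4,8,16),\quad(4,4,8),\quad(8,8,16).
\]

Let $A_i$ be the O'Neill tensor \cite{ON} of the $i$th fibration, so that $A_i(v,w)$ is the $V_i$--component of $\nabla_vw$ for $v,w\in H_i$. When $n=2d_i$ the base has constant curvature $4$, so
\begin{equation}\label{fat}
|A_i(v,w)|=|v\wedge w| .
\end{equation}
For a fixed unit section $v$ of $P$, the brackets $[v,w]$ with $w\in P\cap v^\perp$ are tangent to $S$ and have vertical part $2A_i(v,w)$. So in the remaining cases
\begin{equation}\label{lower}
\dim S\ge2k-1 .
\end{equation}
For $(4,8,16)$ we have $k=6$, and this contradicts $\dim S\le9$.

We are left with the projective planes, where $n=2d$, $k=2$ and $\dim S\ge3$. We first treat $c=1$, and then $c\ge2$.

\subsection{Traps Ruled by Great Circles}

The Hopf fibration of $S^{2d-1}\subset\mathbb{K}^2$ has the following description. Let $E$ be the $(d+1)$--dimensional space of symmetric maps
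\[
(y_1,y_2)\longmapsto(\lambda y_1+my_2,\ \bar my_1-\lambda y_2),\qquad\lambda\in\mathbb{R},\ m\in\mathbb{K}.
\]
These satisfy $QR+RQ=2\langle Q,R\rangle\operatorname{Id}$. For each unit vector $x$ there is a unique unit element $\pi(x)\in E$ that fixes $x$. The map $\pi$ is the Hopf fibration, and $H(x)=\{Qx\mid Q\perp\pi(x)\}$.

Let $v=Q_vx$ be a unit horizontal vector. Let $W\subset E$ be the $(d-1)$--dimensional orthogonal complement of $\pi(x)$ and $Q_v$. A product of three mutually orthogonal elements of $E$ is skew symmetric. It follows that for $Q,R\in W$ and $y,y'\in\spn\{x,v\}$,
\begin{equation}\label{iso}
Qy\perp\spn\{x,v\},\qquad\langle Qy,Ry'\rangle=\langle Q,R\rangle\langle y,y'\rangle .
\end{equation}
Along the horizontal great circle $\gamma(t)=x\cos t+v\sin t$ we have
\begin{equation}\label{along}
H(\gamma(t))=\mathbb{R}\gamma'(t)\oplus W\gamma(t).
\end{equation}

If $v\in N_x$, each of the two fibrations determines such a space, and we call these $W_0$ and $W_1$. For $1\le r\le d-1$, let $C_r$ be the set of pairs $(x,v)$, with $v\in N_x$ a unit vector, for which there are linearly independent $Q_0,\dots,Q_{r-1}\in W_0$ and linearly independent $R_0,\dots,R_{r-1}\in W_1$ such that
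\begin{equation}\label{poly}
u(\tau):=\Big(\sum_j\tau^jQ_j\Big)(x+\tau v)=\Big(\sum_j\tau^jR_j\Big)(x+\tau v)\qquad\text{for all }\tau.
\end{equation}
Write $u(\tau)=\sum_{j=0}^r\tau^ju_j$, so that $u_j=Q_jx+Q_{j-1}v$ with $Q_{-1}=Q_r=0$. By \eqref{iso}, the $r+3$ vectors $x,v,u_0,\dots,u_r$ are linearly independent, and
\begin{equation}\label{gram}
\langle u(\sigma),u(\tau)\rangle=(1+\sigma\tau)\sum_{i,j}\sigma^i\tau^j\langle Q_i,Q_j\rangle .
\end{equation}

\begin{lemma}\label{pencil}
If $v\in N_x$ is a unit vector and $\dim N_{\gamma(t)}\ge2$ for all small $t$, then $(x,v)\in C_r$ for some $r$.
\end{lemma}

\begin{proof}
By \eqref{along}, the pencil of linear maps
\[
(Q,R)\longmapsto(Q-R)(x+\tau v)
\]
on $W_0\oplus W_1$ has a kernel for all small $\tau$. Hence it has a nonzero polynomial solution. By Kronecker's lemma \cite[Ch.~XII, \S3]{Gan}, the coefficients $(Q_j,R_j)$ of a nonzero solution of least degree are linearly independent in $W_0\oplus W_1$.

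Formula \eqref{gram} holds for the $R_j$ as well as the $Q_j$. So the two lists have the same Gram matrix, and therefore satisfy the same linear relations. Thus each list is linearly independent.
\end{proof}

\begin{lemma}\label{count}
For generic $\phi$ we have $\dim C_r\le r+1$.
\end{lemma}

\begin{proof}
For the standard fibration, the tuples $(x,v,Q_0,\dots,Q_{r-1})$ with $v$ unit and horizontal and the $Q_j\in W$ independent form a manifold of dimension $3d-2+r(d-1)$. A solution of \eqref{poly} consists of two such tuples with the same Gram matrix $\langle Q_i,Q_j\rangle$, together with a $\phi\in O(2d)$ that takes the frame $(x,v,u_0,\dots,u_r)$ of the second to that of the first. Given the tuples, $\phi$ ranges over a coset of $O(2d-r-3)$. So the dimension of the set of all solutions exceeds $\dim O(2d)$ by
\[
2\big(3d-2+r(d-1)\big)-\frac{r(r+1)}2-2d(r+3)+\frac{(r+3)(r+4)}2=r+2 .
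\]
For generic $\phi$, the solutions therefore form a set of dimension at most $r+2$. Multiplying all $Q_j$ and $R_j$ by a common scalar does not change $(x,v)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{corankone}
For generic $\phi$ there is no trap with $c=1$.
\end{proposition}

\begin{proof}
On such a trap $P=N$. If $v$ is a section of $N$ along $S$, then $\nabla_vv$ lies in both $H_0$ and $H_1$, because $A_i(v,v)=0$. So $\nabla_vv\in N$. It follows that the geodesics of the connection induced on $N\subset TS$ are great circles. In other words, great circles tangent to $N$ stay in $S$ for a time that is locally bounded from below.

By Lemma \ref{pencil}, the unit circle bundle of $N$ over $S$ is covered by the sets $C_r$. So it meets some $C_r$ with $\dim C_r\ge\dim S+1$. By Lemma \ref{count},
\[
\dim S\le r .
\]

Take $(x,v)\in C_r$ with $x\in S$, and let $t\ne0$ be small. With $\tau=\tan t$, the plane $N_{\gamma(t)}$ is spanned by $\gamma'(t)$ and $u(\tau)$. The great circles that leave $\gamma(t)$ tangent to this plane sweep out the unit sphere of $\spn\{x,v,u(\tau)\}$. So a neighborhood of $x$ in this $2$--sphere lies in $S$, and hence $u(\tau)\in T_xS$. Varying $\tau$, we find that $T_xS$ contains $v,u_0,\dots,u_r$. Thus $\dim S\ge r+2$, a contradiction.
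\end{proof}

\subsection{Higher Corank}

For $\mathbb{H}P^2$, \eqref{schubert} shows that the set where $c\ge2$ has dimension at most $1$, so it contains no trap. The following result therefore finishes the proof of Theorem \ref{generic}.

\begin{proposition}
If $d=8$, then for generic $\phi$ there is no trap with $c\ge2$.
\end{proposition}

\begin{proof}
Since $\dim S\ge3$, it suffices to find conditions that hold at each point of a trap and have codimension at least $13$ in $O(15)$. For $c\ge4$, \eqref{schubert} is already enough. For $c=2$ and $c=3$ it gives $6$ and $12$. Once the subspace $V_1$ is fixed, $\phi$ can still be composed with $O(V_1)\times O(H_1)$. This changes $A_1$, and we use it to find the remaining codimension.

Let $v$, $w$ and $z$ be sections of $P$, $N$ and $Z$ along $S$. Then
\begin{equation}\label{one}
\langle A_0(v,w),z\rangle=\langle\nabla_vw,z\rangle=\langle A_1(v,w),z\rangle .
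\end{equation}

Suppose that \eqref{one} is imposed on a fixed $3$--dimensional space of decomposable bivectors $v\wedge w$, for $z$ in a fixed $2$--plane of $Z$. We claim that this has codimension at least $6$ in $O(V_1)$. By \eqref{fat}, the condition prescribes the projections of an orthonormal pair in $\mathbb{R}^7$ to a fixed $\mathbb{R}^3$. The remaining components lie in $\mathbb{R}^4$ and have a prescribed Gram matrix, so they range over at most $5$ dimensions. Orthonormal pairs in $\mathbb{R}^7$ form a manifold of dimension $11$, and the claim follows.

If $c=3$, we apply the claim to $v\wedge N$ for a unit vector $v\in P$. Since $v$ lies in a $3$--sphere, the total codimension is at least $12+6-3=15$.

Now let $c=2$. Then $\dim N=3$ and $P\wedge N=\Lambda^2N$, so \eqref{one} holds for all $v,w\in N$. By the claim, this brings the codimension to $12$. We need one more.

If $Z\cap A_0(\Lambda^2N)\ne0$, we have an additional condition on the subspace $V_1$. It has positive codimension, because $O(V_0)$ fixes $N$ and moves $Z$ to an arbitrary $2$--plane in $V_0$. So we may assume that $Z\cap A_0(\Lambda^2N)=0$. By \eqref{fat} and \eqref{one}, we then also have $Z\cap A_1(\Lambda^2N)=0$.

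Let $H_i'$ be the orthogonal complement of $N$ in $H_i$. It has dimension $5$. By \eqref{one}, there are unique linear maps $q_i:\Lambda^2N\to H_i'$ with
\begin{equation}\label{q}
A_0(v,w)+q_0(v\wedge w)=A_1(v,w)+q_1(v\wedge w).
\end{equation}
For sections $v$ of $P$ and $w$ of $N$, both sides equal the component of $\nabla_vw$ orthogonal to $N$. Comparing norms in \eqref{q} gives $|q_0|=|q_1|$. So if $q_1(v\wedge w)=0$, then $A_0(v,w)=A_1(v,w)\in Z$, and hence $v\wedge w=0$. Thus $q_1$ is injective.

We now differentiate \eqref{one} in the direction $v$. The fibers are totally geodesic and the sphere has constant curvature, so O'Neill's equations give $\langle(\nabla_vA_i)(v,w),z\rangle=0$. The terms involving $\nabla_vv\in N$ and the $N$--component of $\nabla_vw$ cancel, because \eqref{one} holds on all of $N$. Writing $q_i$ for $q_i(v\wedge w)$, we are left with
\[
\langle A_0(v,q_0),z\rangle-\langle A_1(v,q_1),z\rangle+\langle q_1-q_0,\nabla_vz\rangle=0 .
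\]
Since $\langle q_i,\nabla_vz\rangle=-\langle A_i(v,q_i),z\rangle$, this says that
\begin{equation}\label{two}
\langle A_0(v,q_0(v\wedge w)),z\rangle=\langle A_1(v,q_1(v\wedge w)),z\rangle\qquad\text{for }v\in P,\ w\in N .
\end{equation}

Fix a unit vector $z\in Z$, and define $b:N\to H_1'$ by $\langle b(v),q\rangle=\langle A_1(v,q),z\rangle$. For a unit vector $v\in N$, the map $A_1(v,\cdot)$ is an isometry from $H_1\cap v^\perp$ onto $V_1$. The vector $b(v)$ is the $H_1'$--component of the preimage of $z$. Since $z\notin A_1(\Lambda^2N)$, we see that $b$ is injective.

Compose $\phi$ with an element $\Gamma\in O(H_1')=O(5)$. This preserves \eqref{one}, $q_0$ and $q_1$, and replaces $b$ by $\Gamma b$. Fix $P=\spn\{v_1,v_2\}$ and $w\in N\setminus P$. Then \eqref{two} prescribes
\[
\langle\Gamma b(v_1),q_1(v_1\wedge v_2)\rangle,\qquad\langle\Gamma b(v_2),q_1(v_1\wedge v_2)\rangle,\qquad\langle\Gamma b(v_1),q_1(v_1\wedge w)\rangle .
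\]
After applying the Gram--Schmidt process to the two independent pairs, these become the entries $\Gamma_{11}$, $\Gamma_{12}$ and $\Gamma_{21}$ of an orthogonal $5\times5$ matrix.

Prescribing these entries has codimension at least $3$. Indeed, the first row is confined either to a single point of $S^4$, or to a $2$--sphere on which $|\Gamma_{11}|<1$. In the latter case $\Gamma_{21}$ is a nonconstant linear function of the second row.

Finally, $P$ ranges over the $2$--dimensional family of planes in $N$. So the existence of a plane $P$ satisfying \eqref{two} is a condition of codimension at least $1$ in $O(5)$. The total codimension is at least $13$.
\end{proof}

\section{Assembling the Deformations}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a generic $\phi$ in either component of $O(n)$. There are no traps by Theorem \ref{generic}, so Proposition \ref{notrap} provides a function $\omega$ satisfying \eqref{hess}. Theorem \ref{criterion} then gives the desired metrics on $M_\phi$.

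The last assertion follows from Frankel's argument, in the form given by Kenmotsu and Xia \cite{KX}. Suppose that the two hyperplanes are totally geodesic for some metric. They are disjoint and have dimensions $n-d_0$ and $n-d_1$. Along a shortest geodesic between them there are at least
\[
(n-d_0)+(n-d_1)-(n-1)=k-1
\]
orthonormal parallel fields that are tangent to the hyperplanes at both ends. If $\Ric_{k-1}>0$, the sum of their second variations is negative, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
The first statement is the case $n=2d_0=2d_1$ of Theorem \ref{general}.

For the second, let $\phi(z_1,z_2)=(z_1,\bar z_2)$ on $S^3\subset\mathbb{C}^2$. This reverses orientation, so $M_\phi=\mathbb{C}P^2\#\mathbb{C}P^2$. The lines $V_0$ and $V_1$ are spanned by $(iz_1,iz_2)$ and $(iz_1,-iz_2)$, and they agree only on the two circles where $z_1z_2=0$. So the doubly horizontal $2$--planes are the normal planes of these circles. On them the function
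\[
\omega=-|z_1|^2|z_2|^2
\]
has Hessian $-2g_{\Sph}$. The standard torus $T^2\subset U(2)$ preserves $\omega$ and both fibrations, so Theorem \ref{criterion} gives a $T^2$--invariant metric with $\Ric_2>0$.
\end{proof}

\end{document}
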